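\documentclass[11pt,a4paper]{article}

\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}

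\begin{document}

\title{A short proof of Anderson localization\\
for high-contrast media with random radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the divergence-form operator describing soft spherical inclusions of random radii in a stiff matrix. Capoferri and T\"aufer proved that it exhibits Anderson localization near lower band edges, provided the law of the radii has a bounded density and a sufficiently thin tail. Their proof rests on scale-free quantitative unique continuation and on the bootstrap multiscale analysis. We give an elementary proof which uses neither. Its core is a compactness argument on one cube of fixed size, showing that eigenvalues rise at least linearly when inclusions shrink. The linear rate also makes the assumption on the tail unnecessary.

\medskip
\noindent{\bf 2020 MSC classes:} Primary 47B80. Secondary 35R60, 74A40, 82B44.
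\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Our purpose is to show that band edge localization in high-contrast media with random spherical inclusions can be proved in a few pages, essentially from first principles.

A composite made of soft inclusions in a stiff matrix may have gaps in its spectrum. This is known for periodic inclusions \cite{Zhikov-04} and for random ones \cite{CherdantsevCV-21}. In the random case one expects \emph{Anderson localization} next to a gap, that is, pure point spectrum with exponentially decaying eigenfunctions. For divergence-form operators with alloy-type coefficients, such results go back to \cite{FigotinK-96,Stollmann-98}. For inclusions of random radii, joined to the matrix by a thin transition layer, localization was established by Capoferri and T\"aufer \cite[Theorem~3.1]{CapoferriT-25}. Theirs is the only proof known to us; the later papers \cite{AlHajjarCNT-26,AmmariFJQU-26} concern different models.

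The argument of \cite{CapoferriT-25} starts from an \emph{eigenvalue lifting} estimate: if all radii decrease by $s$, then eigenvalues rise by at least $s^\tau$, for some large $\tau$. This is deduced from the scale-free quantitative unique continuation principle for gradients \cite{DickeV-23,Dicke-21}, which in turn rests on Carleman estimates. Lifting yields a Wegner estimate. It also yields an initial scale estimate if the law of the radii is thin enough near its maximum to compensate for $\tau$. Localization is then obtained from a Combes--Thomas bound and the bootstrap multiscale analysis \cite{GerminetK-01}.

\medskip

We keep this general plan and carry out its steps as follows.
\begin{enumerate}[(i)]
\item \emph{Lifting by compactness.} Shrinking an inclusion by $s$ raises the coefficient by a multiple of $s$ on a shell whose width does not depend on $s$. Hence there is no need to know how a unique continuation constant depends on the geometry. We prove a local inequality on a block of $3^d$ cells by contradiction, allowing an error $\theta\|\nabla u\|^2$ with $\theta$ small. After summation over the blocks this error is absorbed, because the energy is bounded. The outcome is lifting by $cs$, uniformly in the volume.
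\item \emph{No thin tails.} For this it is enough to shrink one inclusion per block. The probability that all $3^d$ radii in a block are within $s$ of an extremal value is $O(s^{3^d})$ for any bounded density. This supplies the high power of $s$ which is assumed in \cite{CapoferriT-25}.
\item \emph{One induction on scales.} We pass to localization by a single induction, which is written out in full. It is performed on solutions rather than on resolvents, and its only analytic ingredient is multiplication by a cut-off function.
\end{enumerate}
Apart from textbook material, the only result we quote is the existence of generalised eigenfunctions (Theorem~\ref{thm:GEE}), which holds for every uniformly elliptic operator in divergence form.

\medskip

Several of the ideas have a history. Compactness combined with uniqueness is a standard device in control theory \cite{BardosLR-92}, and Lemma~\ref{lem:local} is modelled on Ehrling's lemma. Compactness was used for Wegner estimates in \cite{CombesHK-03}, through Floquet theory and hence for periodic backgrounds. Our absorption step plays the role of the selection of dominating boxes in \cite{RojasMolinaV-13}. Lifting that is linear in a coupling constant is obtained in \cite{DickeV-23} by quantitative methods; the point here is the soft proof. The Wegner estimate follows from lifting by Stollmann's monotonicity argument \cite{Stollmann-00}. The initial scale estimate combines comparison with an extremal configuration, as in \cite{KirschSS-98}, with the idea of asking for one favourable site per block, as in \cite{SeelmannT-20}; there the blocks grow with the volume, whereas ours are fixed. Finally, Section~\ref{sec:MSA} is a version of the multiscale analysis of Fr\"ohlich and Spencer \cite{FroehlichS-83} and von Dreifus and Klein \cite{DreifusK-89}. It borrows the descent through concentric boxes from \cite{Chulaevsky-11}, and scale ratios independent of the initial scale from \cite{FigotinK-96,GerminetK-01}.

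Compactness gives no explicit constants. We also do not revisit the two further topics of \cite{CapoferriT-25}, namely dynamical localization and the existence of gaps. The latter is a hypothesis of the main theorem both there and here.

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Section~\ref{sec:problem} describes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:lifting} contains the key step, eigenvalue lifting. From it we deduce the Wegner estimate in Section~\ref{sec:Wegner} and the initial scale estimate in Section~\ref{sec:ISE}. Localization is proved in Section~\ref{sec:MSA}.

\subsection*{List of notation}
\addcontentsline{toc}{subsection}{List of notation}

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol} & \textbf{Description}\\
\hline\hline
$a_\omega$ & Rescaled diffusion coefficient \eqref{eq:a}\\
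$\cA_\omega$, $\cA_{\omega,\Lambda}$ & Operator on $\R^d$, and on a box $\Lambda$ with periodic boundary conditions\\
$E_-$, $E_0$ & Endpoints of an interval free of spectrum \eqref{eq:gap}\\
$h$, $\alpha$ & Width of the transition layer and slope of $a_\omega$ in it\\
$\lambda_k(\omega)$ & $k$-th eigenvalue of $\cA_{\omega,\Lambda}$\\
$\mu$, $\eta_\mu$ & Law of a radius and its density\\
$Q_z$, $x_z$ & Unit cell $z+(0,1)^d$ and its centre\\
$S_z(\omega)$ & Inner half of the transition layer in $Q_z$, see \eqref{eq:shell}\\
\hline
\end{tabular}
\end{center}

\section{Statement of the problem}
\label{sec:problem}

Fix $d\ge2$, $\epsilon\in(0,1)$, $\gamma\ge2$ and $0<\omega_-<\omega_+<\frac14$. Put
\[
h:=\frac{\epsilon^{\gamma-1}}4,\qquad
\alpha:=\frac{1-\epsilon^2}{h},\qquad
g(t):=\begin{cases}
\epsilon^2 & t\le0,\\
\epsilon^2+\alpha t & 0\le t\le h,\\
1 & t\ge h,
\end{cases}
\]
and note that $\omega_++h<\frac12$. For $z\in\Z^d$ let $x_z$ be the centre of the \emph{cell} $Q_z:=z+(0,1)^d$. A \emph{configuration} is a family of radii $\omega\in[0,\omega_+]^{\Z^d}$. It determines the coefficient
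\begin{equation}
\label{eq:a}
a_\omega(x):=g(|x-x_z|-\omega_z),\qquad x\in \overline{Q_z},
\end{equation}
and the self-adjoint operator $\cA_\omega=-\operatorname{div}a_\omega\nabla$ in $L^2(\R^d)$ with form domain $H^1(\R^d)$.

The operator $\cA_\omega^\epsilon$ of \cite{CapoferriT-25} has coefficient $a_\omega(x/\epsilon)$, so a dilation makes it unitarily equivalent to $\epsilon^{-2}\cA_\omega$. As $\epsilon$ is fixed, it suffices to study $\cA_\omega$.

\begin{assumption}[Bounded density]
\label{ass:density}
The radii $\omega_z$ are independent, and their common law $\mu$ is supported in $[\omega_-,\omega_+]$ and has a bounded density $\eta_\mu$.
\end{assumption}

As in \cite[Section~2]{CapoferriT-25}, a \emph{lower band edge} $E_0>0$ is a point of the almost sure spectrum with a gap to its left: for some $E_-\in(0,E_0)$,
\begin{equation}
\label{eq:gap}
\sigma(\cA_\omega)\cap(E_-,E_0)=\emptyset\qquad\text{almost surely}.
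\end{equation}

Two properties of the coefficient can be read off from \eqref{eq:a}.
\begin{enumerate}[(a)]
\item We have $\epsilon^2\le a_\omega\le1$. For $x\in Q_z$, the value $a_\omega(x)$ is a non-increasing, $\alpha$-Lipschitz function of $\omega_z$.
\item If $0<s\le h/2$ and $\omega_z\le\omega_z'-s$, then $a_\omega\ge a_{\omega'}+\alpha s$ on the shell
\begin{equation}
\label{eq:shell}
S_z(\omega'):=\{x:\ \omega'_z<|x-x_z|<\omega'_z+h/2\}.
\end{equation}
\end{enumerate}

\begin{definition}[Blocks and boxes]
A \emph{block} is a cube $3p+(0,3)^d$ with $p\in\Z^d$. A \emph{box} is an open cube $\Lambda$ made up of blocks. We write $\cA_{\omega,\Lambda}$ for $-\operatorname{div}a_\omega\nabla$ on $\Lambda$ with periodic boundary conditions, $H^1_\per(\Lambda)$ for its form domain, and $\lambda_1(\omega)\le\lambda_2(\omega)\le\dots$ for its eigenvalues.
\end{definition}

By (a) and the min-max principle, $\lambda_k(\omega)$ is continuous and non-increasing in the radii. Since $\cA_{\omega,\Lambda}\ge-\epsilon^2\Delta$, the inequality $\lambda_k(\omega)\le M$ forces $k\le C_M|\Lambda|$.

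\medskip

We end the section with some elementary inequalities. All functions may be taken real-valued. We regard $(\cA_\omega-E)u$ as the functional
\[
v\mapsto\int (a_\omega\nabla u\cdot\nabla v-Euv),
\]
and call $u\in H^1_{\mathrm{loc}}$ a \emph{solution at energy $E$} if it vanishes on all compactly supported $v\in H^1$. The spaces $H^1_0(U)$ and $H^1_\per(\Lambda)$ carry the full $H^1$ norm, and their duals are denoted by $H^{-1}(U)$ and $H^{-1}_\per(\Lambda)$.

Let $u_j$ be the coefficients of $u\in H^1_\per(\Lambda)$ in an orthonormal eigenbasis of $\cA_{\omega,\Lambda}$. By (a) we have $\epsilon^2\|u\|_{H^1}^2\le\sum_j(1+\lambda_j)u_j^2\le\|u\|_{H^1}^2$. Hence, by duality,
\begin{equation}
\label{eq:dual}
\|(\cA_\omega-E)u\|_{H^{-1}_\per(\Lambda)}^2
\le\sum_j\frac{(\lambda_j-E)^2}{1+\lambda_j}\,u_j^2
\le\epsilon^{-2}\|(\cA_\omega-E)u\|_{H^{-1}_\per(\Lambda)}^2 .
\end{equation}
In particular, if $E\ge0$ has distance at least $\delta>0$ from the spectrum, then
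\begin{equation}
\label{eq:resolvent}
\|u\|_{H^1}\le\epsilon^{-2}\Big(1+\frac{1+E}{\delta}\Big)\|(\cA_\omega-E)u\|_{H^{-1}_\per(\Lambda)} .
\end{equation}
By the spectral theorem, \eqref{eq:resolvent} also holds for $\cA_\omega$ on $\R^d$, with the norm of $H^{-1}(\R^d)$.

Finally, let $u$ be a solution on $\R^d$ at energy $E$, and let $\phi$ be Lipschitz with compact support. Testing the equation with $\phi v$ shows that $(\cA_\omega-E)(\phi u)$ is the functional $v\mapsto\int a_\omega\nabla\phi\cdot(u\nabla v-v\nabla u)$. Therefore
\begin{equation}
\label{eq:cutoff}
\|(\cA_\omega-E)(\phi u)\|_{H^{-1}(\R^d)}\le\|\nabla\phi\|_\infty\,\|u\|_{H^1(\supp\nabla\phi)} .
\end{equation}
The same bound holds in $H^{-1}_\per(\Lambda)$ if $\phi$ vanishes outside $\Lambda$.

The letters $c$, $C$ denote positive constants. They may depend on the parameters of the model and on the range of energies considered, but never on the box or the configuration.

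\section{Main results}
\label{sec:results}

Assumption~\ref{ass:density} is in force from now on.

\begin{theorem}[Anderson localization]
\label{thm:main}
Let $E_0>0$ be a lower band edge. There exist $E_+>E_0$ and $m_*>0$ such that, almost surely, the spectrum of $\cA_\omega$ in $[E_0,E_+]$ is pure point, and every eigenfunction $u$ with eigenvalue in $[E_0,E_+]$ satisfies
\[
\|u\|_{H^1(Q_z)}\le C_u\,\mathrm{e}^{-m_*|z|}\qquad\text{for all }z\in\Z^d .
\]
\end{theorem}

\begin{remark}
After rescaling, this is \cite[Theorem~3.1]{CapoferriT-25} without its additional hypothesis that $\mu([\omega_+-s,\omega_+])\le s^\kappa$ for small $s$ and a suitably large $\kappa$. Pointwise exponential decay follows from the local boundedness estimate for elliptic equations.
\end{remark}

The proof goes through two estimates in finite volume.

\begin{theorem}[Wegner estimate]
\label{thm:Wegner}
Let $J\subset(0,\infty)$ be a compact interval. For all boxes $\Lambda$ and all intervals $[E,E+\delta)\subset J$,
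\[
\E\big[\#\{k:\ \lambda_k(\omega)\in[E,E+\delta)\}\big]\le C\,\delta\,|\Lambda|^2 .
\]
\end{theorem}

\begin{theorem}[Initial scale estimate]
\label{thm:ISE}
Suppose that \eqref{eq:gap} holds. For all boxes $\Lambda$ and all $\delta>0$,
\[
\PP\big[\sigma(\cA_{\omega,\Lambda})\cap(E_-,E_0+\delta)\ne\emptyset\big]\le C\,\delta^{3^d}\,|\Lambda| .
\]
\end{theorem}

\section{Eigenvalue lifting}
\label{sec:lifting}

This section is deterministic. We fix a compact interval $J\subset(0,\infty)$ and begin with a qualitative uniqueness statement.

\begin{lemma}
\label{lem:uniqueness}
Let $u$ be a solution on a block $P$ at energy $E>0$. If $\nabla u=0$ on $S_z(\omega)$ for one cell $Q_z\subset P$, then $u=0$ on $P$.
\end{lemma}

\begin{proof}
Let $Q_y\subset P$. In the ball $B_{1/2}(x_y)$ the coefficient is a continuous positive function $a(r)$ of $r=|x-x_y|$. If $\Phi$ is a spherical harmonic with eigenvalue $\nu$, then $f(r):=\int_{\mathbb S^{d-1}}u(x_y+r\xi)\Phi(\xi)\,\mathrm d\xi$ satisfies
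\[
-(r^{d-1}af')'+\nu r^{d-3}af=Er^{d-1}f\qquad\text{on }(0,\tfrac12).
\]
This is a linear first-order system for $(f,r^{d-1}af')$ with continuous coefficients. So if $u$ vanishes on some shell around $x_y$ inside $B_{1/2}(x_y)$, it vanishes on the whole ball.

On $S_z(\omega)$ the equation reads $Eu=0$. Hence $u=0$ on $B_{1/2}(x_z)$. The open set $P\setminus\bigcup_y\overline{B_{\omega_++h}(x_y)}$ meets this ball, and it is connected because $d\ge2$. On it $-\Delta u=Eu$, so $u$ is real analytic there and must vanish. This set contains a shell around every centre $x_y$ in $P$, so $u$ vanishes on the remaining balls too.
\end{proof}

Compactness turns uniqueness into an inequality.

\begin{lemma}
\label{lem:local}
For every $\theta>0$ there is $C_\theta>0$ such that
\[
\|u\|_{L^2(P)}^2\le\theta\|\nabla u\|_{L^2(P)}^2
+C_\theta\Big(\|\nabla u\|_{L^2(S_z(\omega))}^2+\|(\cA_\omega-E)u\|_{H^{-1}(P)}^2\Big)
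\]
for all blocks $P$, cells $Q_z\subset P$, configurations $\omega$, energies $E\in J$ and $u\in H^1(P)$.
\end{lemma}

\begin{proof}
Up to translation there are only $3^d$ pairs $(P,z)$, so we may fix one. Suppose that for every $n\in\N$ the inequality with $C_\theta=n$ fails for some $\omega^n$, $E_n$, $u_n$, normalised by $\|u_n\|_{L^2(P)}=1$. Then $\|\nabla u_n\|^2_{L^2(P)}\le1/\theta$, and both terms in the bracket tend to zero.

Along a subsequence, $E_n\to E\in J$, the finitely many radii of $\omega^n$ in $P$ converge to those of some $\omega$, and $u_n\to u$ weakly in $H^1(P)$. By Rellich's theorem $\|u\|_{L^2(P)}=1$. By (a), $a_{\omega^n}\to a_\omega$ uniformly on $P$, so $u$ is a solution for $\omega$ at energy $E$. Each compact subset of $S_z(\omega)$ lies in $S_z(\omega^n)$ for large $n$, so $\nabla u=0$ on $S_z(\omega)$. Lemma~\ref{lem:uniqueness} gives $u=0$, a contradiction.
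\end{proof}

We now sum over the blocks of a box.

\begin{proposition}[Linear lifting]
\label{prop:lifting}
There is $c_J>0$ with the following property. Let $\Lambda$ be a box and $0<s\le h/2$. Let $\omega$, $\omega'$ be configurations with $\omega_z\le\omega'_z$ for all $z$, and suppose that every block of $\Lambda$ contains a cell $Q_z$ with $\omega_z\le\omega_z'-s$. Then, for all $k\in\N$ and $E\in J$,
\[
\lambda_k(\omega')\ge E\quad\Longrightarrow\quad\lambda_k(\omega)\ge E+c_Js .
\]
\end{proposition}

\begin{proof}
Choose one such cell in each block, and let $S$ be the union of the corresponding shells $S_z(\omega')$. Let $u\in H^1_\per(\Lambda)$ have $L^2$ norm one and be orthogonal to the first $k-1$ eigenfunctions of $\cA_{\omega',\Lambda}$. Put
\[
D:=\int_\Lambda a_{\omega'}|\nabla u|^2-E=\sum_{j\ge k}(\lambda_j(\omega')-E)\,u_j^2 .
\]
For $j\ge k$ we have $0\le\lambda_j(\omega')-E\le1+\lambda_j(\omega')$. Moreover, the spaces $H^1_0(P)$ of the different blocks are mutually orthogonal in $H^1_\per(\Lambda)$. Bessel's inequality and \eqref{eq:dual} therefore give
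\[
\sum_{P\subset\Lambda}\|(\cA_{\omega'}-E)u\|_{H^{-1}(P)}^2
\le\|(\cA_{\omega'}-E)u\|_{H^{-1}_\per(\Lambda)}^2\le D .
\]
Also $\|\nabla u\|_{L^2(\Lambda)}^2\le\epsilon^{-2}(E+D)$. Summing Lemma~\ref{lem:local} over the blocks, we get
\[
1\le\theta\epsilon^{-2}(E+D)+C_\theta\big(\|\nabla u\|_{L^2(S)}^2+D\big).
\]
Take $\theta:=\epsilon^2/(2\max J)$. Then $\theta\epsilon^{-2}E\le\frac12$, and so $D+\|\nabla u\|_{L^2(S)}^2\ge c$. Since $D\ge0$ and $\alpha s\le1$, properties (a) and (b) yield
\[
\int_\Lambda a_\omega|\nabla u|^2\ge E+D+\alpha s\|\nabla u\|_{L^2(S)}^2\ge E+c\,\alpha s .
\]
This holds for all unit vectors in a subspace of codimension $k-1$, so the claim follows from the max-min principle.
\end{proof}

\section{Wegner estimate}
\label{sec:Wegner}

Here we shrink all inclusions, and argue as in \cite{Stollmann-00}.

\begin{proof}[Proof of Theorem~\ref{thm:Wegner}]
By subdividing the interval we may assume that $s:=\delta/c_J\le\min\{h/2,\omega_-\}$. Let $\omega-s$ be the configuration with radii $\omega_z-s$. By Proposition~\ref{prop:lifting}, $\lambda_k(\omega)\ge E$ implies $\lambda_k(\omega-s)\ge E+\delta$. Hence
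\begin{equation}
\label{eq:shift}
\PP\big[E\le\lambda_k(\omega)<E+\delta\big]
\le\PP\big[\lambda_k(\omega-s)\ge E+\delta\big]-\PP\big[\lambda_k(\omega)\ge E+\delta\big].
\end{equation}
Pass from $\omega$ to $\omega-s$ by shifting the $|\Lambda|$ radii in $\Lambda$ one at a time. With all other radii frozen, the values of a given radius for which $\lambda_k\ge E+\delta$ form an interval $[0,t]$ or the empty set, by monotonicity. So each shift increases the probability by at most $\sup_t\mu((t,t+s])\le\|\eta_\mu\|_\infty s$. Thus \eqref{eq:shift} is at most $\|\eta_\mu\|_\infty s|\Lambda|$. It remains to sum over $k\le C|\Lambda|$.
\end{proof}

\section{Proof of the initial scale estimate}
\label{sec:ISE}

We first check that periodic boundary conditions create no spectrum in the gap. Statements of this kind are classical, cf.~\cite{KirschM-82}.

\begin{lemma}
\label{lem:gap}
Suppose that \eqref{eq:gap} holds. If all radii of $\omega$ lie in $\supp\mu$, then $\sigma(\cA_{\omega,\Lambda})\cap(E_-,E_0)=\emptyset$ for every box $\Lambda$.
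\end{lemma}

\begin{proof}
Suppose that $E\in(E_-,E_0)$ is an eigenvalue. Extending the eigenfunction and the radii in $\Lambda$ periodically, we obtain a periodic solution $u\neq0$ on $\R^d$ for a configuration $\omega^*\in(\supp\mu)^{\Z^d}$. By \eqref{eq:gap} and \eqref{eq:resolvent}, there is a constant $C$ such that, for almost every configuration $\tilde\omega$,
\[
\|v\|_{H^1(\R^d)}\le C\,\|(\cA_{\tilde\omega}-E)v\|_{H^{-1}(\R^d)}\qquad\text{for all }v\in H^1(\R^d).
\]
If $v$ has compact support, the right-hand side is a continuous function of finitely many radii, so the inequality holds for $\tilde\omega=\omega^*$ as well. Take $v=\phi(\cdot/n)u$, where $\phi\in C_c^\infty(\R^d)$ equals $1$ near the origin. As $n\to\infty$, the left-hand side is at least $cn^{d/2}$, while the right-hand side is $O(n^{d/2-1})$ by \eqref{eq:cutoff}. This is a contradiction.
\end{proof}

The idea is now to round all radii upwards within $\supp\mu$, by so little that no eigenvalue can jump across the gap. Undoing the rounding then lifts the eigenvalues away from $E_0$.

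\begin{proof}[Proof of Theorem~\ref{thm:ISE}]
Fix $\ell>0$ so small that $(1-\alpha\ell\epsilon^{-2})E_0>E_-$. Partition $[\omega_-,\omega_+]$ into finitely many intervals $K$ of length at most $\ell$. For $t\in K\cap\supp\mu$ put $t':=\sup(K\cap\supp\mu)$. Then
\begin{equation}
\label{eq:rounding}
t'\in\supp\mu,\qquad 0\le t'-t\le\ell,\qquad\mu(\{t:\ t'-t<s\})\le Cs\quad\text{for all }s>0 .
\end{equation}
Almost surely all radii of $\omega$ lie in $\supp\mu$; let $\omega'$ be obtained by applying $t\mapsto t'$ to each of them. By (a) we have $a_{\omega'}\ge a_\omega-\alpha\ell\ge(1-\alpha\ell\epsilon^{-2})a_\omega$. Using Lemma~\ref{lem:gap}, then this inequality, then Lemma~\ref{lem:gap} again, we find
\[
\lambda_k(\omega)>E_-
\ \Longrightarrow\ \lambda_k(\omega)\ge E_0
\ \Longrightarrow\ \lambda_k(\omega')>E_-
\ \Longrightarrow\ \lambda_k(\omega')\ge E_0 .
\]

Let $J:=[E_0/2,2E_0]$ and $s:=\delta/c_J$. We may assume $s\le h/2$, since otherwise the theorem is trivial for large $C$. Suppose that every block of $\Lambda$ contains a cell with $\omega_z\le\omega'_z-s$. Then Proposition~\ref{prop:lifting} shows that every eigenvalue $\lambda_k(\omega)>E_-$ is at least $E_0+\delta$. By \eqref{eq:rounding} and independence, a given block contains no such cell with probability at most $(Cs)^{3^d}$. A union bound over the blocks completes the proof.
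\end{proof}

\section{Multiscale analysis}
\label{sec:MSA}

It remains to deduce Theorem~\ref{thm:main} from Theorems~\ref{thm:Wegner} and~\ref{thm:ISE}. The corresponding step of \cite{CapoferriT-25} is delegated to \cite{GerminetK-01}; we give a direct argument instead.

Let $L_0\in3\N$ be large, and set
\[
I:=[E_0,E_0+L_0^{-1/2}],\qquad Y_n:=2^{n+13},\qquad L_{n+1}:=Y_nL_n,\qquad\delta_n:=L_{n+1}^{-10d}\qquad(n\ge0).
\]
The constants $C$, $C_0$ below do not depend on $L_0$ or $n$.

An \emph{$n$-tile} is a box $T=L_n(p+(0,1)^d)$ with $p\in\Z^d$. The \emph{distance} between two $n$-tiles is $|p-p'|_\infty$. Let $T^*$ be the box of side $3L_n$ concentric with $T$. Two $n$-tiles $T$, $T'$ are \emph{separated} if their distance is at least $3$, that is, if $T^*$ and $T'^*$ are disjoint. If $T$ is an $(n+1)$-tile, we write $T_j$ for the box obtained by surrounding it with $j$ layers of $n$-tiles, so that
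\[
T=T_0\subset T_1\subset\dots\subset T_{Y_n}=T^* .
\]

\begin{definition}[Bad and good tiles]
\label{def:bad}
A $0$-tile $T$ is \emph{$E$-bad} if $\dist(E,\sigma(\cA_{\omega,T^*}))<L_0^{-1/2}$. An $(n+1)$-tile $T$ is \emph{$E$-bad} if
\begin{enumerate}[(i)]
\item $\dist(E,\sigma(\cA_{\omega,T_j}))<\delta_n$ for some $1\le j<Y_n$, or
\item $T_{Y_n-1}$ contains four pairwise separated $E$-bad $n$-tiles.
\end{enumerate}
All other tiles are \emph{$E$-good}.
\end{definition}

By induction, being $E$-bad is an open condition on $E$ and on the radii in $T^*$, and it involves no other radii. In particular the events below are measurable. We show that bad tiles rarely come in pairs, and that solutions are small on good tiles.

\begin{lemma}
\label{lem:rare}
If $L_0$ is large, then for all $n\ge0$ and all separated $n$-tiles $T$, $T'$,
\[
\PP\big[\text{there is $E\in I$ such that $T$ and $T'$ are both $E$-bad}\big]\le Y_n^{-5d}.
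\]
\end{lemma}

\begin{proof}
For $n=0$ and large $L_0$, the event implies that $\sigma(\cA_{\omega,T^*})$ meets $(E_-,E_0+2L_0^{-1/2})$. By Theorem~\ref{thm:ISE} this has probability at most $CL_0^{d-3^d/2}$, which tends to zero as $L_0\to\infty$.

Assume the claim for $n$, and let $T$, $T'$ be separated $(n+1)$-tiles. If both are $E$-bad, then either one of them satisfies (ii) or both satisfy (i).

Four pairwise separated $n$-tiles form two independent pairs. So the probability that $T$ satisfies (ii) for some $E\in I$ is at most $(3Y_n)^{4d}Y_n^{-10d}=81^dY_n^{-6d}$, and likewise for $T'$.

If both satisfy (i), then an eigenvalue $\lambda$ of some $\cA_{\omega,T_j}$ lies within $\delta_n$ of $I$ and within $2\delta_n$ of the spectrum of some $\cA_{\omega,T'_i}$. Condition on the radii in $T^*$. There are at most $CY_nL_{n+1}^d$ candidates for $\lambda$ and $Y_n$ for $i$. By Theorem~\ref{thm:Wegner} with $J=[E_0/2,2E_0]$, the probability is at most
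\[
CY_n^2L_{n+1}^{3d}\,\delta_n\le CL_0^{-7d}\,Y_n^{2-7d}\le Y_n^{-6d}.
\]
The total is at most $(2\cdot81^d+1)Y_n^{-6d}\le2^{8d}Y_n^{-6d}\le(2Y_n)^{-5d}=Y_{n+1}^{-5d}$, since $Y_n\ge2^{13}$.
\end{proof}

\begin{lemma}
\label{lem:decay}
If $L_0$ is large, there is $m>0$ such that
\begin{equation}
\label{eq:decay}
\|u\|_{H^1(T)}\le\mathrm{e}^{-mL_n}\|u\|_{H^1(T^*)}
\end{equation}
for all $n\ge0$, all $E\in I$, all $E$-good $n$-tiles $T$ and all solutions $u$ on $\R^d$ at energy $E$.
\end{lemma}

\begin{proof}
Write $N(U):=\|u\|_{H^1(U)}$. Let $\Lambda$ be a box with $\dist(E,\sigma(\cA_{\omega,\Lambda}))\ge\delta$, where $0<\delta\le1$. Let $U\subset V\subset\Lambda$ be concentric cubes with $\dist(U,\partial V)=w>0$, and put $\phi:=(1-\dist(\cdot,U)/w)_+$. Applying \eqref{eq:resolvent} and \eqref{eq:cutoff} to $\phi u$ gives
\begin{equation}
\label{eq:step}
N(U)\le\frac{C_0}{\delta w}\,N(V\setminus U).
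\end{equation}
We prove \eqref{eq:decay} by induction, with a rate $m_n$ in place of $m$.

For $n=0$ take $\Lambda=T^*$, $\delta=L_0^{-1/2}$ and $w=\mathrm{e}\,C_0L_0^{1/2}$. Each application of \eqref{eq:step} gains a factor $1/\mathrm{e}$, and there is room for $\lfloor L_0/w\rfloor\ge L_0/(2w)$ applications between $T$ and $T^*$. So we may take $m_0:=(2\mathrm{e}\,C_0)^{-1}L_0^{-1/2}$.

Now let $T$ be an $E$-good $(n+1)$-tile. A maximal family of pairwise separated $E$-bad $n$-tiles in $T_{Y_n-1}$ has at most three members, and every $E$-bad $n$-tile in $T_{Y_n-1}$ is within distance $2$ of one of them. So bad tiles occur in at most $15$ of the layers $T_j\setminus T_{j-1}$, $1\le j<Y_n$. Consider any other layer. Use \eqref{eq:step} with $U=T_{j-1}$ and $V=\Lambda=T_j$, and then the induction hypothesis on each tile of the layer. The enlarged tiles lie in $T_{j+1}$ and overlap at most $3^d$ times, so for large $L_0$
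\begin{align*}
N(T_j)&\le\Big(1+\frac{C_0}{\delta_nL_n}\Big)N(T_j\setminus T_{j-1})\\
&\le\Big(1+\frac{C_0}{\delta_nL_n}\Big)3^{d/2}\mathrm{e}^{-m_nL_n}N(T_{j+1})
\le\delta_n^{-1}\mathrm{e}^{-m_nL_n}N(T_{j+1}).
\end{align*}
We use this for $Y_n-16$ values of $j$, and $N(T_j)\le N(T_{j+1})$ for the others. This gives \eqref{eq:decay} for $T$ with the rate
\[
m_{n+1}:=\Big(1-\frac{16}{Y_n}\Big)\Big(m_n-\frac{10d\log L_{n+1}}{L_n}\Big).
\]
Finally, $\sum_n16/Y_n=2^{-8}$. Since $L_n\ge2^nL_0$ and $\log L_{n+1}\le\log L_0+C(n+1)^2$, we also have $\sum_nL_n^{-1}\log L_{n+1}\le CL_0^{-1}\log L_0=o(m_0)$. Hence $m_n\ge m:=m_0/2$ for all $n$ if $L_0$ is large.
\end{proof}

The link with the spectrum is provided by the following standard result.

\begin{theorem}[{Generalised eigenfunctions \cite[Corollary~3.1]{BoutetS-03}}]
\label{thm:GEE}
Let $a:\R^d\to\R$ be measurable and bounded above and below by positive constants. The spectral measures of $-\operatorname{div}a\nabla$ are carried by the set of energies at which there is a solution $u\ne0$ on $\R^d$ with $\mathrm{e}^{-\beta|x|}u\in L^2(\R^d)$ for all $\beta>0$.
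\end{theorem}

This is a special case of the formulation in \cite[Theorem~4.6]{BoutetLS-09} for strongly local regular Dirichlet forms. The hypotheses there hold because the intrinsic metric is comparable to the Euclidean one and, by Nash's inequality, the semigroup maps $L^2$ to $L^\infty$. By Caccioppoli's inequality, the solutions in Theorem~\ref{thm:GEE} satisfy
\begin{equation}
\label{eq:subexp}
\|u\|_{H^1(B_r(0))}\le C_{u,\beta}\,\mathrm{e}^{\beta r}\qquad\text{for all }r,\beta>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L_0$ so that Lemmas~\ref{lem:rare} and~\ref{lem:decay} hold, and let $E_+:=\max I$. Denote by $T^n(y)$ the $n$-tile containing the cell $Q_y$. Since $\sum_n(17Y_n)^dY_n^{-5d}<\infty$, Lemma~\ref{lem:rare} and the Borel--Cantelli lemma show that the following holds almost surely.
\begin{itemize}
\item[$(*)$] For every $y\in\Z^d$ there is $n_y$ such that, for all $n\ge n_y$ and $E\in I$, if $T^n(y)$ is $E$-bad, then all $n$-tiles at distance between $3$ and $8Y_n$ from it are $E$-good.
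\end{itemize}
Fix such an $\omega$. Let $u\ne0$ be a solution at an energy $E\in I$ satisfying \eqref{eq:subexp}. We claim that $u$ decays exponentially.

Choose $y$ with $\|u\|_{H^1(Q_y)}>0$. If $T^n(y)$ were $E$-good for infinitely many $n$, then \eqref{eq:decay} and \eqref{eq:subexp} would give $\|u\|_{H^1(Q_y)}=0$. So it is $E$-bad for all large $n$. By $(*)$ and \eqref{eq:decay}, for large $n$ every $n$-tile $T$ at distance between $3$ and $8Y_n$ from $T^n(y)$ satisfies
\begin{equation}
\label{eq:walk}
\|u\|_{H^1(T)}\le\mathrm{e}^{-mL_n/2}\max_{T'\subset T^*}\|u\|_{H^1(T')},
\end{equation}
where the maximum is over the $3^d$ $n$-tiles in $T^*$.

Let $z\in\Z^d$ with $r:=|z-y|_\infty$ large. Let $n$ be the largest index for which the distance $\rho$ between $T^n(z)$ and $T^n(y)$ is at least $4$. Then $n\to\infty$ as $r\to\infty$, and
\[
4\le\rho\le4Y_n,\qquad(\rho-1)L_n\le r\le(\rho+1)L_n .
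\]
Starting from $T^n(z)$ we can apply \eqref{eq:walk} $\rho-2$ times, since each step changes the distance to $T^n(y)$ by at most one. We end at a tile contained in $\{x:|x-y|_\infty\le3r\}$. As $(\rho-2)L_n\ge2r/5$, the bound \eqref{eq:subexp} with small $\beta$ yields
\[
\|u\|_{H^1(Q_z)}\le\mathrm{e}^{-mr/5}\,\|u\|_{H^1(\{|x-y|_\infty\le3r\})}\le C_u\,\mathrm{e}^{-mr/10}.
\]
This proves the claim, with $m_*:=m/(10\sqrt d)$.

In particular $u\in H^1(\R^d)$, so $E$ is an eigenvalue of $\cA_\omega$. By Theorem~\ref{thm:GEE}, the spectral measures of $\cA_\omega$ restricted to $I$ are thus carried by the countable set of eigenvalues; that is, the spectrum in $I$ is pure point. Every eigenfunction satisfies \eqref{eq:subexp}, so the claim also gives the stated decay.
\end{proof}

\end{document}
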